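\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Qpbar}{\overline{\bQ}_p}
\newcommand{\AJ}{\mathrm{AJ}}
\DeclareMathOperator{\Hom}{Hom}
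\DeclareMathOperator{\im}{im}

\begin{document}

\title[On the $p$-adic Ceresa class]{On the $p$-adic Ceresa class of curves with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g\geqslant 3$ over a number field whose Jacobian is isogenous to a power of a CM elliptic curve. Under one hypothesis on the field of definition and one on the places of bad reduction, we show that the $p$-adic Abel--Jacobi image of the Ceresa cycle of $C$ is nonzero for every prime $p$, in a quotient which detects algebraic equivalence. This applies to the Klein quartic and to infinitely many other plane quartics.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geqslant 3$ over a number field $F$, embedded in its Jacobian $J$ by means of a point $x\in C(F)$, and let $z=C-[-1]_*C$ be the cycle introduced by Ceresa \cite{ceresa}. It is homologically trivial, so for each prime $p$ it has an Abel--Jacobi image
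\[
\AJ_p(z)\in H^1(F,\wedge^3V_pJ(-1)).
\]
The conjectures of Jannsen \cite{jannsen} and Bloch--Kato \cite{BK} predict that $\AJ_p(z)\neq 0$ for \emph{every} $p$ as soon as $z$ has infinite order. We prove this non-vanishing, at all primes at once, for a class of curves with complex multiplication.

Let $K\subseteq F$ be an imaginary quadratic field, let $E/F$ be an elliptic curve with complex multiplication by $\cO_K$, and let $\psi_E:\mathbf{A}_F^\times\rightarrow K^\times$ be its Hecke character \cite{serre-tate}. Suppose that $J$ is $F$-isogenous to $E^g$. For a prime $\pp\mid p$ of $K$, let $V^+$ be the $g$-dimensional summand of $V_pJ\otimes K_\pp$ on which $G_F$ acts as it does on $T_\pp E$, and let
\[
\kappa_\pp(C)\in H^1(F,\wedge^3V^+(-1))
\]
be the corresponding component of $\AJ_p(z)$.

\begin{ThmA}
Let $C/F$ be a curve of genus $g\geqslant 3$ with a rational point, whose Jacobian is $F$-isogenous to $E^g$. Assume that:
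\begin{itemize}
\item[(i)] $F(E_{\rm tors})$ is abelian over $K$;
\item[(ii)] $C$ has potentially good reduction at every finite place $v$ of $F$ such that $(\psi_E/\overline{\psi}_E)^2$ is trivial on $F_v^\times$.
\end{itemize}
Then $\kappa_\pp(C)\neq 0$ for every prime $\pp$ of $K$, and so $\AJ_p(z)\neq 0$ for every prime $p$. Moreover, $z$ has infinite order modulo algebraic equivalence over $\overline{\bQ}$, and the central value $L(\psi_E^3,2)$ vanishes.
\end{ThmA}

\begin{rem}
Hypothesis (ii) imposes nothing above the primes which split in $K$, since there $\psi_E/\overline{\psi}_E$ has infinite order. We do not need to assume that $C$ is non-hyperelliptic; this is forced by the conclusion.
\end{rem}

\begin{ThmB}
The hypotheses of Theorem~A hold, over a suitable field $F$, for:
\begin{itemize}
\item[(a)] the Klein quartic $X^3Y+Y^3Z+Z^3X=0$;
\item[(b)] the quartic $Z^4=X^4+(2-4\lambda)X^2Y^2+Y^4$, for each of the infinitely many $\lambda$ such that $y^2=x(x-1)(x-\lambda)$ has complex multiplication by an order $\bZ[2^k\sqrt{-1}]$ with $k\geqslant 0$.
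\end{itemize}
\end{ThmB}

To place these results, let us recall the ways in which the Ceresa cycle of a given curve over a number field has been shown to be nontrivial.

\begin{enumerate}
\item \emph{Iterated integrals.} Harris \cite{harris} computed the complex Abel--Jacobi image numerically for the Fermat quartic (the case $k=0$ above), and Tadokoro \cite{tadokoro} did so for the Klein quartic. This is not known to imply anything about $\AJ_p(z)$.
\item \emph{Reduction modulo a prime.} Bloch \cite{bloch} proved that $z$ has infinite order modulo algebraic equivalence for the Fermat quartic, and related this to the vanishing of a Hecke $L$-value; see also \cite{BST}, \cite{kimura} and \cite{ELS}. Here one specializes the class to the Galois cohomology of a finite field. That group vanishes for almost all $p$, so each computation reaches only finitely many primes.
\item \emph{Rational points.} One can map $z$ to a point of $J$ and show that the point has infinite order, as Eskandari--Murty \cite{EM} do for Fermat curves. This works for all $p$ at once, but it only sees the copies of $V_pJ$ inside $\wedge^3V_pJ(-1)$, and so it says nothing about $\kappa_\pp(C)$.
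\end{enumerate}

We know of no published argument giving $\kappa_\pp(C)\neq 0$ for infinitely many $\pp$. We should stress that Theorem~A concerns the cycle $z$ only. We do not prove that $\AJ_p$ is injective on the whole Chow group, nor that the localization of $\kappa_\pp(C)$ at $p$ is nonzero.

\medskip

Our proof involves no computation with the cycle. We pull back the characters of $T_\pp E$ along a map $C\rightarrow E$, and consider the homology of $C$ with coefficients in the resulting $p$-adic family of local systems. At the trivial character this family splits as $H^+\oplus H^-$ according to the CM type. The argument then has three steps.

First, we try to deform $H^-$ to a Galois stable subspace over the formal neighbourhood of the trivial character. The obstruction at order $m$ lies in a Selmer group of a CM newform of weight $m+3$. For $m=1$ the Selmer group is attached to the central point, and the obstruction comes from $\kappa_\pp(C)$. For $m\geqslant 2$ it is attached to a non-central critical point, and it vanishes by the Iwasawa theory of Rubin and Kato. So if $\kappa_\pp(C)=0$, the deformation exists to all orders.

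Second, we move along the family from the trivial character to the characters of finite order. When $p$ is not split in $K$, this uses the character variety of Schneider--Teitelbaum \cite{ST}. We find that the new parts of the Jacobians of the corresponding covers of $C$ share Frobenius eigenvalues with $E$, up to roots of unity.

Third, at a place where $E$ is supersingular, this contradicts Raynaud's theorem \cite{raynaud} on the ordinarity of such new parts.

The study of the homology of an abelian tower of curves as an Iwasawa module goes back to Ihara \cite{ihara}. The use of CM Iwasawa theory to control the graded pieces of a fundamental group is due to Kim \cite{kim} and Coates--Kim \cite{CK}, who applied it to Diophantine finiteness. In the second step we differentiate a semilinear Galois action, as is done in the theory of $(\varphi,\Gamma)$-modules \cite{berger}.

\section{Twisted homology}\label{sec:homology}

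\subsection{Definitions}\label{sec:defs}

Until the end of the proof of Theorem~A we keep its hypotheses. Fix a prime $\pp\mid p$ of $K$, set $L=K_\pp$, and fix an embedding $\overline{\bQ}\hookrightarrow\Qpbar$ extending $K\subseteq L$. Let $T=T_\pp E$, with $\cO_L$-basis $e$. Let $\psi:G_F\rightarrow\cO_L^\times$ give the action on $T$, let $\epsilon$ be the cyclotomic character, and set $\overline{\psi}=\epsilon\psi^{-1}$. Then
\[
V:=V_pJ\otimes_{\bQ_p}L=V^+\oplus V^-,
\]
where $G_F$ acts on $V^+$ by $\psi$ and on $V^-$ by $\overline{\psi}$. As $\psi/\overline{\psi}$ has infinite order, both summands are Lagrangian for the Weil pairing.

Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(C_{\overline{\bQ}},x)$, with its $G_F$-action, and let $\cI\subseteq\bZ_p[[\Pi]]$ be the augmentation ideal. Let $\alpha:J\rightarrow E$ be a nonzero homomorphism over $F$, to be chosen in Proposition~\ref{prop:ordinary}. It induces an equivariant map $\Pi\rightarrow T$, which we write as $\gamma\mapsto\alpha(\gamma)e$. We also write $\alpha$ for the induced $L$-linear form on $V$, which is nonzero and kills $V^-$.

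Set $\Lambda=\cO_L[[T]]$ and $\cA=\Lambda\otimes_{\bZ_p[[\Pi]]}\cI$. This is a finitely generated $\Lambda$-module with a continuous semilinear action of $G_F$, and the inclusion of $\cI$ in $\bZ_p[[\Pi]]$ induces an equivariant map $\cA\rightarrow\Lambda$.

\begin{defn}
The \emph{homology of $C$ with coefficients in a $\Lambda$-algebra $B$} is
\[
H_1(B):=\ker\{B\otimes_\Lambda\cA\longrightarrow B\}.
\]
\end{defn}

Choose generators $a_1,b_1,\dots,a_g,b_g$ of $\Pi$ subject to the relation $\prod_i[a_i,b_i]=1$, and let $[\gamma]$ denote the image of $\gamma\in\Pi$ in $B$. By Fox calculus, $H_1(B)$ is the middle homology of
\begin{equation}\label{eq:fox}
B\xrightarrow{\ d_2\ }B^{2g}\xrightarrow{\ d_1\ }B,
\end{equation}
where $d_1$ is the row with entries $[a_i]-1,\ [b_i]-1$, and $d_2$ is the column with entries $1-[b_i],\ [a_i]-1$.

The continuous characters of $T$ form an open polydisc over $L$, and the locally $L$-analytic ones form a closed subvariety $\fX$. By \cite[\S\S2--3]{ST}, $\fX$ is a smooth rigid curve which becomes isomorphic to the open unit disc over $\bC_p$; in particular it is connected. It contains all characters of finite order. The function
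\[
X(\xi)=\log\xi(e)
\]
on $\fX$ vanishes at these characters, and is a local parameter at the trivial character. The group $G_F$ acts on $\fX$ through its action on $T$, and $\sigma X=\psi(\sigma)X$. We let $R=L[[X]]$ be the completed local ring at the trivial character. In $R$ we have $[\gamma]=\exp(\alpha(\gamma)X)$.

\subsection{Specializations}

\subsubsection*{The trivial character}

Let $M$ be the quotient of $H_1(R)$ by its $R$-torsion.

\begin{lem}\label{lem:formal}
The $R$-module $M$ is free of rank $2g-2$, and $M/XM=H^+\oplus H^-$, where $H^+$ and $H^-$ have dimension $g-1$ and $G_F$ acts on them by $\psi$ and $\overline{\psi}$. For every $n$, the representation $M/X^nM$ is a subquotient of $(\cI/\cI^{n+1})\otimes L$.
\end{lem}

\begin{proof}
Over $R$ we can write $d_i=Xd_i'$, and $d_1'd_2'=0$. Modulo $X$, the map $d_1'$ is $\alpha:V\rightarrow L$, while $d_2'$ is the vector
\[
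\alpha^\vee=\sum_i\bigl(\alpha(a_i)b_i-\alpha(b_i)a_i\bigr),
\]
which spans the orthogonal complement of $\ker\alpha$. So $d_1'$ is surjective and $d_2'$ is split injective. Since $H_1(R)=\ker d_1'/X\im d_2'$, we see that $M=\ker d_1'/\im d_2'$ is free of rank $2g-2$, with $M/XM=\ker\alpha/L\alpha^\vee$. The Lagrangian $V^-$ is contained in $\ker\alpha$, so $\alpha^\vee\in V^-$. We may therefore take $H^+=V^+\cap\ker\alpha$ and $H^-=V^-/L\alpha^\vee$.

The quotient of $R\otimes\cA$ by $H_1(R)$ is the free module $XR$. Hence $H_1(R)/X^nH_1(R)$ embeds in $(R/X^n)\otimes\cA$. This last space is a quotient of $(\cI/\cI^{n+1})\otimes L$, because $(\bZ_p[[\Pi]]/\cI^n)\otimes L$ surjects onto $R/X^n$.
\end{proof}

\subsubsection*{Characters of finite order}

Let $C_n\rightarrow C$ be the pullback of $[p^n]:E\rightarrow E$ along $\alpha|_C$; it need not be geometrically connected. Let $P_n$ be the abelian subvariety of ${\rm Pic}^0(C_n)$ cut out by the characters of $E[p^n]$ of exact order $p^n$. If $\xi:T\rightarrow\Qpbar^\times$ has order $p^n$, we view $\Qpbar$ as a $\Lambda$-algebra via $\xi$ and write $H_\xi$ for $H_1(\Qpbar)$. By Shapiro's lemma, $H_\xi$ is a direct summand of $V_pP_n\otimes\Qpbar$ as a representation of $G_{F(E[p^n])}$.

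Fix a place $w$ of $F$, above a prime $\ell\neq p$ inert in $K$, at which $C$ and $E$ have good reduction. The reduction of $E$ at $w$ is supersingular.

\begin{prop}\label{prop:ordinary}
One can choose $\alpha$ so that $P_n$ has good ordinary reduction at $w$ for all large $n$.
\end{prop}

\begin{proof}
We use bars for the reductions over $\overline{\mathbf{F}}_\ell$, and identify $\bar E$ with its dual. By Raynaud's theorem \cite[Thm.~4.1.1]{raynaud}, there is a divisor $\Theta\subset{\rm Pic}^0(\bar C)$ such that the Frobenius map
\[
H^1(\bar C,\mathcal{L})\longrightarrow H^1(\bar C,\mathcal{L}^{\otimes\ell})
\]
is bijective for all $\mathcal{L}\notin\Theta$.

Fix an $F$-isogeny $u=(u_1,\dots,u_g):J\rightarrow E^g$. If $\alpha=\sum k_iu_i$ with $k_i\in\bZ$ not all zero, then $\alpha^*t=u^*(k_1t,\dots,k_gt)$ for $t\in\bar E$. As $\alpha$ and $t$ vary, these points fill $u^*(S^g)$ for every finite cyclic subgroup $S\subset\bar E$, so they are Zariski dense in ${\rm Pic}^0(\bar C)$. We can therefore choose $\alpha$ with $\alpha^*\bar E\not\subseteq\Theta$. Then $\alpha^*t\in\Theta$ for only finitely many $t$.

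The curve $C_n$ has good reduction at $w$, and
\[
H^1(\bar C_n,\cO)=\bigoplus_{t\in\bar E[p^n]}H^1(\bar C,\alpha^*t).
\]
The idempotent defining $P_n$ has denominator prime to $\ell$, so $H^1(\bar P_n,\cO)$ is the sum of the terms with $t$ of exact order $p^n$. Frobenius permutes these terms, and it is bijective on each of them when $n$ is large.
\end{proof}

From now on $\alpha$ is as in Proposition~\ref{prop:ordinary}.

\begin{cor}\label{cor:no-quotient}
Let $\xi$ have sufficiently large finite order, and let $F'$ be a finite extension of $F$ whose Galois group $G_{F'}$ fixes $\xi$. Then the $G_{F'}$-representation $H_\xi$ has no quotient of dimension $d\geqslant 1$ with determinant $\psi^d$.
\end{cor}

\begin{proof}
Let $\xi$ have order $p^n$, and suppose that $Q$ is such a quotient. We may assume that $F'\supseteq F(E[p^n])$. Let $v\nmid p$ be a place of $F'$ of prime norm $q$, with $q$ split in $K$, at which $E$ and $P_n$ have good reduction. Set $\pi=\psi({\rm Frob}_v)\in\cO_K$; then $\pi$ and $\bar\pi$ are coprime and $\pi\bar\pi=q$. Let $\beta_1,\dots,\beta_d$ be the eigenvalues of ${\rm Frob}_v$ on $Q$. They are Weil numbers of absolute value $\sqrt q$, both $\beta_i$ and $q/\beta_i$ are algebraic integers, and $\prod_i\beta_i=\pi^d$.

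For any nonarchimedean valuation $\nu$ of $\overline{\bQ}$ we have $0\leqslant\nu(\beta_i)\leqslant\nu(q)$, while the average of the $\nu(\beta_i)$ is $\nu(\pi)\in\{0,\nu(q)\}$. Hence $\nu(\beta_i)=\nu(\pi)$ for all $i$. By Kronecker's theorem, each $\beta_i/\pi$ is a root of unity. These roots of unity have bounded degree over $\bQ_p$, and so their orders are bounded independently of $v$.

The places $v$ in question have density one. By the Chebotarev density theorem, the eigenvalues of every element of $G_{F'}$ on $Q\otimes\psi^{-1}$ are therefore roots of unity. Applying this to a Frobenius element above $w$, we find that the reduction of $P_n$ has a Frobenius eigenvalue of slope $1/2$. This contradicts Proposition~\ref{prop:ordinary}.
\end{proof}

\section{Selmer groups}\label{sec:selmer}

For $m\geqslant 1$ set
\[
\chi_m=\psi^{m+1}\overline{\psi}^{-1}=\psi^{m+2}\epsilon^{-1}.
\]
We use the local conditions $H^1_f\subseteq H^1_g$ of \cite[\S3]{BK}. At places $v\nmid p$ these are the unramified classes and all classes, respectively.

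\subsection{Vanishing theorems}

For a newform $f$, let $V_f$ be its cohomological $p$-adic Galois representation. The following result holds for every prime $p$. For CM forms, which are the only ones we need, its proof rests on Rubin's work \cite{rubin}.

\begin{thm}[{Kato \cite[Thm.~14.2]{kato}}]\label{thm:kato}
Let $f$ be a newform of weight $k\geqslant 2$, and let $1\leqslant r\leqslant k-1$. If $r\neq k/2$, or if $r=k/2$ and $L(f,k/2)\neq 0$, then $H^1_f(\bQ,V_f(r))=0$.
\end{thm}

\begin{cor}\label{cor:vanishing}
We have $H^1_f(F,\psi^m)=H^1_f(F,\chi_m)=0$ for all $m\geqslant 2$. If $L(\psi_E^3,2)\neq 0$, then also $H^1_f(F,\chi_1)=0$.
\end{cor}

\begin{proof}
By hypothesis (i) and \cite[Thm.~7.44]{shimura}, $\psi_E$ is the composite of the norm $N_{F/K}$ with a Hecke character $\varphi$ of $K$ of infinity type $(1,0)$. For $k\geqslant 2$ it follows that
\[
{\rm Ind}_F^{\bQ}(\psi^{k-1})\otimes\Qpbar\simeq\bigoplus_fV_f^*\simeq\bigoplus_fV_{\bar f}(k-1),
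\]
where $f$ runs over the weight $k$ theta series of the characters $\varphi^{k-1}\eta$, with $\eta$ a character of ${\rm Gal}(F/K)$, and $\bar f$ is the complex conjugate form.

By Shapiro's lemma we may apply Theorem~\ref{thm:kato} with $(k,r)=(m+1,m)$ for $\psi^m$, and with $(k,r)=(m+3,m+1)$ for $\chi_m$. In both cases $r=k/2$ only when $m=1$. For $\chi_1$ we use that $L(\psi_E^3,2)=\prod_fL(f,2)$.
\end{proof}

\begin{lem}\label{lem:local}
Let $v$ be a finite place of $F$, and let $\chi$ be $\psi^m$ or $\chi_m$, with $m\geqslant 1$. Then
\[
H^1_f(F_v,\chi)=H^1_g(F_v,\chi)
\]
if $m\neq 2$. For $\chi=\chi_2$ the same holds unless $(\psi_E/\overline{\psi}_E)^2$ is trivial on $F_v^\times$.
\end{lem}

\begin{proof}
By \cite[Prop.~3.8 and Cor.~3.8.4]{BK}, the two groups agree unless $\epsilon\chi^{-1}$ is trivial on $G_{F_v}$ (when $v\nmid p$), or crystalline Frobenius has a nonzero fixed vector in $D_{\rm cris}(\epsilon\chi^{-1})$ (when $v\mid p$). In either case, the Hecke character attached to $\chi\epsilon^{-1}$ is trivial on $F_v^\times$. This character is $\psi_E^{m-1}\overline{\psi}_E^{-1}$ or $\psi_E^m\overline{\psi}_E^{-2}$, and its value at a uniformizer has absolute value $(Nv)^{(m-2)/2}$.
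\end{proof}

\subsection{Obstruction classes}

Let $m\geqslant 1$. Suppose that $N_m\subseteq M/X^mM$ is a $G_F$-stable $R$-direct summand whose image in $M/XM$ is $H^-$; for instance $N_1=H^-$. Let $\widetilde N\subseteq M/X^{m+1}M$ be its preimage. For any direct summand $N'$ lifting $N_m$ we have $\widetilde N=N'+X^mM/X^{m+1}M$ and $X\widetilde N=XN'$. We thus obtain an exact sequence of $G_F$-representations
\begin{equation}\label{eq:ext}
0\longrightarrow H^+\otimes\psi^m\longrightarrow\widetilde N/X\widetilde N\longrightarrow H^-\longrightarrow 0.
\end{equation}
The assignment $N'\mapsto N'/X\widetilde N$ is an equivariant bijection from the direct summands lifting $N_m$ to the $L$-linear splittings of (\ref{eq:ext}). Hence $N_m$ has a $G_F$-stable lift if and only if the class of (\ref{eq:ext}),
\[
o_m\in H^1(F,\Hom(H^-,H^+)\otimes\psi^m)\simeq H^1(F,\chi_m)^{(g-1)^2},
\]
is zero.

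We shall use the following properties of the representations $(\cI/\cI^n)\otimes\bQ_p$. At a place $v\nmid p$ where $C$ has good reduction they are unramified, by the specialization theorem for fundamental groups. At a place $v\mid p$ they are de Rham, and they are crystalline if $C$ has good reduction; see \cite{AIK} and \cite{olsson}. By Lemma~\ref{lem:formal}, the same is true of every subquotient of $M/X^nM$.

\begin{prop}\label{prop:lift}
Each class $o_m$ lies in $H^1_f$. If $o_1=0$, then there is a $G_F$-stable $R$-direct summand $N\subseteq M$ with $N/XN=H^-$.
\end{prop}

\begin{proof}
By the preceding paragraph, $o_m$ lies in $H^1_g$ at every finite place $v$. If $C$ has potentially good reduction at $v$, then $o_m$ lies in $H^1_f$ over a finite extension of $F_v$, and hence over $F_v$. At all other places $H^1_f=H^1_g$, by Lemma~\ref{lem:local} and hypothesis (ii). This proves the first claim.

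For $m\geqslant 2$, Corollary~\ref{cor:vanishing} now gives $o_m=0$, whatever $N_m$ may be. So if $o_1=0$ we can choose stable lifts $N_2,N_3,\dots$ successively, and take $N=\varprojlim N_m$.
\end{proof}

\subsubsection*{The first obstruction}

Let $\fg$ be the Lie algebra of the $L$-unipotent completion of $\Pi$, with lower central series $\fg=\fg^1\supseteq\fg^2\supseteq\cdots$. By Hain--Matsumoto \cite{HM}, the class of the extension
\begin{equation}\label{eq:HM}
0\longrightarrow\fg^2/\fg^3\longrightarrow\fg/\fg^3\longrightarrow V\longrightarrow 0
\end{equation}
is a nonzero rational multiple of the image of $\AJ_p(z)$ under the equivariant map
\[
\wedge^3V(-1)\longrightarrow\Hom(V,\wedge^2V)\longrightarrow\Hom(V,\fg^2/\fg^3)
\]
given by contraction with the Weil pairing, followed by the bracket.

\begin{prop}\label{prop:first}
If $\kappa_\pp(C)=0$, then $o_1=0$.
\end{prop}

\begin{proof}
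View $\fg$ as the primitive elements of the completed group algebra of $\Pi$ over $L$. This gives an equivariant map $j:\fg\rightarrow R\otimes\cA$. The image of $a\in\fg$ in $R$ is $\alpha(a)X$. Hence $j(a)\in H_1(R)$ when $\alpha(a)=0$, and
\[
j([a,b])=X\cdot j\bigl(\alpha(a)b-\alpha(b)a\bigr).
\]
In particular $j(\fg^2)\subseteq XH_1(R)$ and $j(\fg^3)\subseteq X^2H_1(R)$. So $j$ induces a morphism from the pullback of (\ref{eq:HM}) along $V^-\subseteq V$ to the extension (\ref{eq:ext}) with $m=1$, which on the right-hand terms is the split surjection $V^-\rightarrow H^-$.

It follows that $o_1$ is the image of $\AJ_p(z)$ under an equivariant linear map
\[
\wedge^3V(-1)\longrightarrow\Hom(H^-,H^+)\otimes\psi.
\]
The target is $\chi_1$-isotypic. The summands $(\wedge^{3-i}V^+\otimes\wedge^iV^-)(-1)$ of the source have the distinct characters $\chi_1(\overline{\psi}/\psi)^i$. The map therefore factors through $\wedge^3V^+(-1)$.
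\end{proof}

\subsubsection*{The determinant}

\begin{prop}\label{prop:det}
Let $N$ be as in Proposition~\ref{prop:lift}. Then $\det_R(M/N)$ has a basis $\delta$ such that
\begin{equation}\label{eq:det}
\sigma\delta=\psi(\sigma)^{g-1}\exp\bigl(c_1(\sigma)X+c_2(\sigma)X^2\bigr)\,\delta\qquad(\sigma\in G_F)
\end{equation}
for some functions $c_1,c_2:G_F\rightarrow L$.
\end{prop}

\begin{proof}
Take any basis $\delta$, and write $\sigma\delta=\psi(\sigma)^{g-1}u_\sigma\delta$. Then $u_\sigma$ is a cocycle with values in $1+XR$. So $\log u_\sigma=\sum_{m\geqslant 1}c_m(\sigma)X^m$, where $c_m$ is a continuous cocycle with values in $\psi^m$.

Let $v\mid p$. The representation $(\det(M/N)\otimes\psi^{1-g})/X^n$ is de Rham at $v$, being a quotient of a twist of a tensor power of $M/X^nM$. After tensoring with $B_{\rm dR}$, the invariant vector $\delta\bmod X$ therefore lifts to a $G_{F_v}$-invariant vector. This means that on $G_{F_v}$ we have
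\[
u_\sigma\equiv b/\sigma(b)\pmod{X^n}\qquad\text{for some }b\in 1+X(B_{\rm dR}\otimes_{\bQ_p}R/X^n).
\]
Taking logarithms, we see that the class of every $c_m$ lies in $H^1_g(F_v,\psi^m)$.

For $m\geqslant 3$, Lemma~\ref{lem:local} and Corollary~\ref{cor:vanishing} now give $c_m(\sigma)=(\psi(\sigma)^m-1)y_m$ for some $y_m\in L$. It remains to replace $\delta$ by $\exp(-\sum_{m\geqslant 3}y_mX^m)\,\delta$.
\end{proof}

\section{A specialization theorem}\label{sec:special}

The submodule $N$ is only defined over a formal neighbourhood of the trivial character. We do not prove that it converges. Instead we express its properties by closed algebraic conditions, which then hold along all of $\fX$.

\begin{thm}\label{thm:special}
Assume that $o_1=0$, and let $\xi$ be a character of $T$ of finite order which is nontrivial on $\Pi$. Then $H_\xi$, as a representation of some open subgroup of $G_F$, has a quotient of dimension $g-1$ with determinant $\psi^{g-1}$.
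\end{thm}

\begin{proof}
Intersect $\fX$ with a closed polydisc of radius $r\in p^{\bQ}$, $r<1$, centred at the trivial character. Let ${\rm Sp}(A)$ be the connected component of the trivial character in this intersection. Since $\fX$ is connected, we can choose $r$ so that $\xi\in{\rm Sp}(A)$. The affinoid algebra $A$ is a Dedekind domain with an action of $G_F$, and $A\rightarrow R$ is flat and injective.

Let $\cM$ be the quotient of $H_1(A)$ by its torsion. It is a projective $A$-module with $\cM\otimes_AR=M$. Near $\xi$, the map $d_1$ in (\ref{eq:fox}) is surjective and $d_2$ is split injective, so the geometric fibre of $\cM$ at $\xi$ is $H_\xi$.

We claim that the operator norm of $\sigma-1$ on the Banach spaces $A$ and $\cM$ tends to $0$ as $\sigma\rightarrow 1$ in $G_F$. The group $G_F$ preserves the spectral norm on $A$, and acts continuously on $\Lambda$, whose image spans a dense subspace of $A$. So $\sigma y\rightarrow y$ for each $y\in A$. If $y_1,\dots,y_s$ are power-bounded affinoid generators of $A$, then expanding in monomials shows that $\|\sigma-1\|$ is at most a constant times $\max_i\|\sigma y_i-y_i\|$. This proves the claim for $A$. Using finitely many $\Lambda$-generators of $\cA$, it follows for $A\otimes\cA$, and hence for its subquotient $\cM$.

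We can therefore choose an open subgroup $G_0\subseteq G_F$ fixing $\xi$ such that the series $\log\sigma$ converges on $A$ and on $\cM$ for all $\sigma\in G_0$. On the quotients $M/X^nM$ of $\cM$, and on $H_\xi$, these operators induce the action of the Lie algebra of the image of $G_0$. Since $\sigma X=\psi(\sigma)X$, we have
\[
(\log\sigma)(\phi\,m)=\phi\cdot(\log\sigma)(m)+\log\psi(\sigma)\cdot X\frac{d\phi}{dX}\cdot m\qquad(\phi\in R,\ m\in M).
\]
Let $\fh$ be the space of operators
\[
h=\sum_is_i\log\sigma_i,\qquad\text{with }\sigma_i\in G_0,\ s_i\in L,\ \text{ and }\sum_is_i\log\psi(\sigma_i)=0.
\]
Each $h\in\fh$ is $R$-linear on $M$, and hence $A$-linear on $\cM\subseteq M$. It preserves $N$. Differentiating (\ref{eq:det}) along the subgroups $\sigma_i^{\bZ_p}$ shows that its trace on $M/N$ is an element
\[
t_h\in LX+LX^2\subseteq A.
\]

Consider the Grassmannian over ${\rm Spec}(A)$ of direct summands of $\cM$ of rank $g-1$. Let $Z$ be the closed subscheme where every $h\in\fh$ preserves the summand and has trace $t_h$ on the quotient. The submodule $N$ defines an $R$-point of $Z$. Hence the proper map $Z\rightarrow{\rm Spec}(A)$ is dominant, and so it is surjective. Now $X(\xi)=0$, so all the $t_h$ vanish at $\xi$. A point of $Z$ above $\xi$ thus gives a quotient $Q$ of $H_\xi$, of dimension $g-1$, on which $\fh$ acts with trace zero.

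Let $p^n$ be the order of $\xi$, and let $\mathfrak{l}$ be the Lie algebra of the image of $G_0$ in ${\rm GL}(V_p(P_n\times E))$. The differential $d\psi$ is a linear form on $\mathfrak{l}\otimes L$, and its kernel acts on $H_\xi$ by operators in $\fh$. By Bogomolov's theorem \cite{bogomolov}, the $p$-adic Lie algebra of an abelian variety over a number field contains the homotheties. The identity element of $\mathfrak{l}$ has $d\psi=1$, and it acts on $Q$ with trace $g-1$. Hence all of $\mathfrak{l}$ acts on $Q$, with trace $(g-1)\,d\psi$. On a sufficiently small open subgroup of $G_0$, the space $Q$ is therefore a quotient representation of $H_\xi$ with determinant $\psi^{g-1}$.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem~A]
Fix $\pp$, and choose $\alpha$ as in Proposition~\ref{prop:ordinary}. The image of $\Pi$ in $T$ is open, so every character $\xi$ of sufficiently large finite order is nontrivial on $\Pi$. If $o_1$ were zero, Theorem~\ref{thm:special} applied to such a $\xi$ would contradict Corollary~\ref{cor:no-quotient}. Hence $o_1\neq 0$, and Proposition~\ref{prop:first} gives $\kappa_\pp(C)\neq 0$.

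By Proposition~\ref{prop:lift} we also have $H^1_f(F,\chi_1)\neq 0$, so $L(\psi_E^3,2)=0$ by Corollary~\ref{cor:vanishing}.

Finally, suppose that a nonzero multiple of $z$ is algebraically trivial. Over a finite extension $F'/F$, that multiple is the image of a degree zero divisor on a smooth projective curve $Y$ under a correspondence. A nonzero multiple of $\kappa_\pp(C)|_{G_{F'}}$ then comes from $H^1(F',V_p{\rm Jac}(Y)\otimes L)$ via an equivariant map
\[
V_p{\rm Jac}(Y)\otimes L\longrightarrow\wedge^3V^+(-1).
\]
This map is zero, since the source has Hodge--Tate weights in $\{0,1\}$ and the target has weights in $\{-1,2\}$. As restriction to $G_{F'}$ is injective on $H^1$, we get $\kappa_\pp(C)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
(a) The facts we need about the Klein quartic are in \cite[\S\S2--3]{elkies}. It has the point $(1:0:0)$. Over $F=\bQ(\zeta_7)$ its Jacobian is isogenous to $E^3$, where $E/\bQ$ has complex multiplication by the ring of integers of $K=\bQ(\sqrt{-7})$. It has good reduction away from $7$ and potentially good reduction at $7$. So (ii) holds, and (i) holds because $F$ and $K(E_{\rm tors})$ are both abelian over $K$.

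(b) Let $K=\bQ(i)$, and let $E/K$ be the curve $y^2=x^3-4x$, which has complex multiplication by $\bZ[i]$ and good reduction away from $2$. Let $K^{(2)}$ be the maximal abelian extension of $K$ unramified outside $1+i$. It contains $K(E[2^\infty])$, and it is totally ramified at $1+i$ because $K$ has class number one.

Let $E_\lambda$ be the Legendre curve in the statement, and let $C_\lambda$ be the quartic; it has the point $(1:0:1)$. The Legendre function $\lambda(\tau)$ and $1-\lambda(\tau)$ are the fourth powers of $\theta_2/\theta_3$ and $\theta_4/\theta_3$, which are modular functions of $2$-power level with rational Fourier coefficients. Since ${\rm End}(E_\lambda)$ has $2$-power conductor, Shimura's reciprocity law \cite[Thm.~6.31]{shimura} shows that $\lambda$ and $1-\lambda$ are fourth powers in $K^{(2)}$. They are units away from $2$, because $j(E_\lambda)$ is an algebraic integer. Hence $C_\lambda$ has good reduction away from $2$.

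The sign changes of $X$, $Y$ and $Z$ form a Klein four-group acting on $C_\lambda$ with quotient a conic. So ${\rm Jac}(C_\lambda)$ is isogenous to the product of the Jacobians of the three intermediate quotients. One of these quotients is
\[
w^2=u^4+(2-4\lambda)u^2+1,
\]
with Jacobian $E_\lambda$. The other two are $w^2=u^4-4\lambda(1-\lambda)$. As $-4=(1+i)^4$, over $K^{(2)}$ they become $w^2=u^4+1$, with Jacobian $E$.

Over $\overline{\bQ}$, the curve $E_\lambda$ is isomorphic to $E/\Phi$ for a subgroup $\Phi$ of order $2^k$. Both $E/\Phi$ and $E_\lambda$ are defined over $K^{(2)}$ together with their $4$-torsion; for $E_\lambda$ this is because $-1$, $\lambda$ and $1-\lambda$ are squares there. An automorphism of an elliptic curve which fixes the $4$-torsion is trivial, so the isomorphism is defined over $K^{(2)}$. Thus ${\rm Jac}(C_\lambda)$ is isogenous to $E^3$ over a finite extension $F$ of $K$ inside $K^{(2)}$, and (i) holds.

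It remains to check (ii) at the unique place $v$ of $F$ above $2$. The Hecke character of $E/K$ sends an odd ideal to one of its generators, so its fourth power is the everywhere unramified character $(a)\mapsto a^4$. It follows that $(\psi_E/\overline{\psi}_E)^2$ is the composite of $N_{F/K}$ with the unramified character $(a)\mapsto(a/\bar a)^2$. Since $v$ has residue degree one over $K$, its value at a uniformizer of $F_v$ is
\[
\Bigl(\frac{1+i}{1-i}\Bigr)^2=-1.
\]
So (ii) imposes no condition at $v$.
\end{proof}

\begin{thebibliography}{AIK15}

\bibitem[AIK15]{AIK}
F.~Andreatta, A.~Iovita, and M.~Kim, \emph{A $p$-adic nonabelian criterion for good reduction of curves}, Duke Math. J. \textbf{164} (2015), 2597--2642.

\bibitem[Ber02]{berger}
L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[BK90]{BK}
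S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 333--400.

\bibitem[Blo84]{bloch}
S.~Bloch, \emph{Algebraic cycles and values of $L$-functions}, J. Reine Angew. Math. \textbf{350} (1984), 94--108.

\bibitem[Bog80]{bogomolov}
F.~Bogomolov, \emph{Sur l'alg\'ebricit\'e des repr\'esentations $l$-adiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 701--703.

\bibitem[BST97]{BST}
J.~Buhler, C.~Schoen, and J.~Top, \emph{Cycles, $L$-functions and triple products of elliptic curves}, J. Reine Angew. Math. \textbf{492} (1997), 93--133.

\bibitem[Cer83]{ceresa}
G.~Ceresa, \emph{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. \textbf{117} (1983), 285--291.

\bibitem[CK10]{CK}
J.~Coates and M.~Kim, \emph{Selmer varieties for curves with CM Jacobians}, Kyoto J. Math. \textbf{50} (2010), 827--852.

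\bibitem[Elk99]{elkies}
N.~Elkies, \emph{The Klein quartic in number theory}, The eightfold way, MSRI Publ. \textbf{35}, Cambridge Univ. Press, 1999, 51--101.

\bibitem[ELS24]{ELS}
J.~Ellenberg, A.~Logan, and P.~Srinivasan, \emph{Certifying nontriviality of Ceresa classes of curves}, preprint, 2024.

\bibitem[EM21]{EM}
P.~Eskandari and V.~K. Murty, \emph{On Ceresa cycles of Fermat curves}, J. Ramanujan Math. Soc. \textbf{36} (2021).

\bibitem[Har83]{harris}
B.~Harris, \emph{Homological versus algebraic equivalence in a Jacobian}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983), 1157--1158.

\bibitem[HM05]{HM}
R.~Hain and M.~Matsumoto, \emph{Galois actions on fundamental groups of curves and the cycle $C-C^-$}, J. Inst. Math. Jussieu \textbf{4} (2005), 363--403.

\bibitem[Iha86]{ihara}
Y.~Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986), 43--106.

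\bibitem[Jan90]{jannsen}
U.~Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. \textbf{1400}, Springer, 1990.

\bibitem[Kat04]{kato}
K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kim10]{kim}
M.~Kim, \emph{$p$-adic $L$-functions and Selmer varieties associated to elliptic curves with complex multiplication}, Ann. of Math. \textbf{172} (2010), 751--759.

\bibitem[Kmr00]{kimura}
K.~Kimura, \emph{On modified diagonal cycles in the triple products of Fermat quotients}, Math. Z. \textbf{235} (2000), 727--746.

\bibitem[Ols11]{olsson}
M.~Olsson, \emph{Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. \textbf{210} (2011), no.~990.

\bibitem[Ray82]{raynaud}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

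\bibitem[Rub91]{rubin}
K.~Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991), 25--68.

\bibitem[Shi71]{shimura}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton Univ. Press, 1971.

\bibitem[ST68]{serre-tate}
J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[ST01]{ST}
P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

\bibitem[Tad08]{tadokoro}
Y.~Tadokoro, \emph{A nontrivial algebraic cycle in the Jacobian variety of the Klein quartic}, Math. Z. \textbf{260} (2008), 265--275.

\end{thebibliography}

\end{document}
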